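# Pole solutions in the problem of Saffman–Taylor "finger" formation without surface tension: which weak poles are allowed, and where the finger width drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laplacian growth in a channel has exact pole solutions, some of which end in a cusp. Kupervasser asked which initial conditions are "allowed", that is, regular forever. He argued that rejecting the others statistically selects the finger of width 1/2. We give a necessary and sufficient condition for any number of weak poles, with generic complex charges, placed in front of a flat interface or a steady finger. Each pole lying in the path of the interface must have a charge that makes an acute angle with the normal there. It follows that the fraction of singular initial conditions need not be symmetric about width 1/2, nor smallest there. For weak isotropic pole noise we obtain the drift of the width in closed form. It is strictly negative at every width, and the finger narrows to zero.

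---

Let us first recall what is known about the channel problem.

**1)** Without surface tension, steady fingers of every width exist [1]. Logarithmic pole solutions free of cusps were found in symmetric cases in [2], and for any number of real positive coefficients ("charges") by Mineev-Weinstein and Dawson [3]. They observed that each pole produces a groove in the direction of its charge. They also argued that, on an unbounded flat front, the charges must have positive real parts. Two questions arise from this work.

The first concerns complex charges. In [3] the absence of cusps was conjectured for a broad range of data with positive real parts, but not proved. Pauné, Magdaleno and Casademunt [4] showed that non-real charges produce cusps for a set of data of positive measure. Mineev-Weinstein and Kupervasser [5], and Feigenbaum, Procaccia and Davidovich [6], showed that a generic solution tends to a single finger *provided* it stays regular. Its relative width is $1-\alpha/2$, where $\alpha$ is the total charge. Deciding which data stay regular is posed as an open problem in [7,8].

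The second concerns selection. The derivation of width 1/2 in [9] was disputed in [6,7,10]. Kupervasser [7,8] proposed a different mechanism, crediting a similar idea to Procaccia: noise supplies remote poles, and those that would cause a cusp are discarded. He argued heuristically that

- (a) the fraction of singular data is symmetric about $\alpha=1$, is smallest there, and rises to 100% at $\alpha=0$ and $\alpha=2$;
- (b) the width therefore drifts towards 1/2 and stays near it.

We answer the first question for weak poles, which confirms the conjecture of [3] in that regime. We then give counterexamples to (a), and show that (b) fails for every weak isotropic noise. The flame front problem of [7] is not treated here.

**2)** Let the channel be $0<y<\pi$, with impermeable walls, and put $z=x+iy$. The fluid is the image of the half-strip $\Pi=\{\operatorname{Re}w>0,\ 0<\operatorname{Im}w<\pi\}$ under a conformal map $z(w,t)$. The equation of motion is $\operatorname{Re}(z_t\overline{z'})=1$ on $\operatorname{Re}w=0$.

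Put $L(w)=\log(1-e^{-w})$, with the principal branch. The pole solutions are

$$z=\tau(t)+z_0(w)+\varepsilon\sum_{k=1}^N\big[c_kL(w+\bar q_k(t))+\bar c_kL(w+q_k(t))\big],\tag{1}$$

$$z_0(w)=w+AL(w)+BL(w-i\pi).$$

Here $\tau$ is real, $\tau(0)=0$, $q_k\in\Pi$, and the $c_k$ are complex constants. The terms with $\bar c_k$ are the mirror poles required by the walls. The total charge is $\alpha=A+B+2\varepsilon\sum\operatorname{Re}c_k$.

The background $z_0$ is either the *flat front*, $A=B=0$, or a *finger*, $A,B>0$ and $A+B<2$. Put $\lambda=1-(A+B)/2$. Then

$$z_0'=\lambda+\tfrac A2\coth\tfrac w2+\tfrac B2\tanh\tfrac w2,$$

so $\operatorname{Re}z_0'\ge\lambda$ in the right half-plane. For $0<\theta<\pi$,

$$\operatorname{Im}z_0(i\theta)=\tfrac{\pi A}2+\lambda\theta,\qquad z_0'(i\theta)=\lambda+i\big(\tfrac B2\tan\tfrac\theta2-\tfrac A2\cot\tfrac\theta2\big).\tag{2}$$

Thus the background sweeps the band $y\in I=[\pi A/2,\ \pi-\pi B/2]$, of relative width $\lambda$.

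Let $n(y)=e^{i\psi(y)}=z_0'/|z_0'|$ be the unit normal at height $y\in I$. For the flat front $n=1$. For a finger, $\psi$ is continuous on $I$ and increases from $-\pi/2$ to $\pi/2$.

We call the map (1) *admissible* if it is injective and $z'\ne0$ on $\operatorname{Re}w\ge0$. For a finger the singular points $i\pi\mathbb Z$ are omitted. We call a solution *allowed* if it is admissible for all $t\ge0$.

Write $b_k=z_0(q_k(0))$ and $c_S=\sum_{k\in S}c_k$. The data are *generic* if, for all disjoint nonempty index sets $S,S'$ and all $k\notin S$,

$$\operatorname{Im}c_S\neq0,\qquad \operatorname{Im}(\bar c_Sc_{S'})\ne0,\qquad \operatorname{Im}\sum_{l\in S}\bar c_l(b_k-b_l)\ne0.\tag{3}$$

The first condition is also required for the full index set. We require further that no $\operatorname{Im}b_k$ be an endpoint of $I$, and that no left side in (4) below vanish. Generic data form an open set of full measure.

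**Theorem 1.** *For generic data there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the solution (1) is allowed if and only if*

$$\operatorname{Re}\big(\bar c_k\,n(\operatorname{Im}b_k)\big)>0\quad\text{for every }k\text{ with }\operatorname{Im}b_k\in I.\tag{4}$$

*The same $\varepsilon_0$ serves for all nearby data with the same type of background. In an allowed solution each $q_k$ tends to $0$ or $i\pi$ as $t\to\infty$.*

The last statement means that $z-\tau$ tends to a map $z_0$ with new coefficients, whose sum is $\alpha$. For the flat front, (4) reads $\operatorname{Re}c_k>0$ for all $k$.

The idea of the proof is geometric. A weak pole digs a thin straight groove. Grooves merge when they meet, and their charges add. Both merging and moving along a convex finger preserve the acute angle (4), and under this condition no local configuration can have a cusp. Parts 3–6 make this precise.

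**3)** We begin with the equations of motion. The conservation laws are known [3,6], but we derive them because we need singular points on the interface as well.

The map (1) is real on the real axis and satisfies $z(w+2\pi i)=z(w)+2\pi i$. If it is univalent in $\operatorname{Re}w>0$, these symmetries force $z(\Pi)$ to lie in the channel.

For an admissible map, let $\Phi$ be the bounded periodic analytic function on $\operatorname{Re}w\ge0$ with $\operatorname{Re}\Phi=|z'|^{-2}$ on the imaginary axis and $\Phi(+\infty)$ real. It has positive real part inside, is real on the walls, and extends meromorphically by

$$\Phi(w)+\Phi(-w)=\frac{2}{z'(w)z'(-w)}.$$

For a finger, $\Phi(0)=\Phi(i\pi)=0$. The poles move by

$$\dot\tau=\Phi(+\infty),\qquad \dot q_k=-\Phi(q_k).$$

Indeed, these equations cancel all poles of $z_t-\Phi z'$. This function is then entire, bounded and zero at $+\infty$. Hence $z_t=\Phi z'$, which gives $\operatorname{Re}(z_t\overline{z'})=1$ on the axis.

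It follows that $\operatorname{Re}q_k$ decreases and that

$$\beta_k=z(q_k(t),t)\quad\text{is constant.}\tag{5}$$

Letting $w\to+\infty$ in $z_t(w)z'(-w)+z_t(-w)z'(w)=2$ and integrating, we get

$$(2-\alpha)\tau=2t+2\varepsilon\operatorname{Re}\sum\bar c_kq_k+\text{const}.\tag{6}$$

We always have $\alpha<2$, so $\tau=2t/(2-\alpha)+O(1)$. In an allowed solution, therefore, $\tau\to\infty$. Then (5) forces $\operatorname{Re}q_k\to0$ for every $k$, since otherwise $\beta_k=\tau+O(1)$.

For small $\varepsilon$ we have $\operatorname{Re}z'\ge\lambda/2$ at $t=0$, so the initial map is admissible. Also $\beta_k=b_k+O(\varepsilon)$.

**Lemma 1.** *Suppose a solution is admissible on $[0,T)$ with $T<\infty$, cannot be continued admissibly, and has all $\operatorname{Re}q_k$ bounded away from zero. Then some limit of it as $t\to T$ is a map (1), univalent in $\operatorname{Re}w>0$ and with the same $\beta_k$, whose derivative vanishes at a point $w_*\in[0,i\pi]$.*

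*Proof.* By (6) the parameters stay in a compact set. Limits are univalent inside by Hurwitz's theorem.

If no limit has such a zero, then $|z'|$ is bounded below on the axis, and the equations of motion extend smoothly through $T$. Suppose $z(w_1,T)=z(w_2,T)$ with $w_1\ne w_2$. Move both points backwards in time by $\dot w=-\Phi(w,t)$. Their images stay equal, and both points enter $\operatorname{Re}w>0$. This contradicts admissibility before $T$. So $z(\cdot,T)$ is admissible.

Finally, admissibility is an open condition. At the two ends of a finger this holds because $z-A\log w$ and $z-B\log(w-i\pi)$ are analytic there, and $A+B<2$ keeps the ends apart. Hence the solution continues, a contradiction. ∎

**4)** Next we derive estimates for maps (1) that are univalent in $\operatorname{Re}w>0$ and have bounded $\operatorname{Re}q_k$. The constants do not depend on time or on small $\varepsilon$, and are locally uniform in the data. Put

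$$\delta(w)=\min(|w|,|w-i\pi|),\qquad \delta_k=\delta(q_k),\qquad d_{kl}=|q_k+\bar q_l|.$$

The numbers $d_{kl}$ are symmetric and obey the triangle inequality. Also $d_{kl}\ge\max(\operatorname{Re}q_k,\,|q_k-q_l|)$.

For $w\in\Pi$ with bounded real part,

$$|z'(w)|\le C/\delta(w)+C\varepsilon/\operatorname{Re}w.\tag{7}$$

Since $|\operatorname{Im}L|\le\pi/2$, we have throughout $\Pi$

$$\operatorname{Im}z(w)=\operatorname{Im}z_0(w)-\varepsilon\sum_l\operatorname{Im}c_l\;G(w,q_l)+O(\varepsilon).\tag{8}$$

Here $G(w,q)=\log\big(|u+v|/|u+\bar v|\big)$, with $u=\tanh(w/2)$ and $v=\tanh(q/2)$ in the first quadrant. We have

$$|u+\bar v|\le|u+v|\le|u+\bar v|+2|u|,\qquad |u+\bar v|\ge\operatorname{Re}u,$$

and $|u|/\operatorname{Re}u=|\sinh w|/\sinh\operatorname{Re}w\le 1+\delta(w)/\operatorname{Re}w$. Hence

$$0\le G(w,q)\le\log\big(3+2\delta(w)/\operatorname{Re}w\big).\tag{9}$$

For a finger and a fixed $h\in(0,\pi A/2)$ there is a barrier:

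$$\operatorname{Im}z_0(w)\ge h\quad\Longrightarrow\quad\operatorname{Im}z(w)\ge h-C_h\varepsilon.\tag{10}$$

To see this, note that the curve $\operatorname{Im}z_0=h$ joins $0$ to $+\infty$ and leaves $0$ at the angle $h/A<\pi/2$. So $\delta/\operatorname{Re}w$ is bounded on it. By (8) and (9), its image runs from $x=-\infty$ to $x=+\infty$ within $O(\varepsilon)$ of the line $y=h$. The image of the connected set $\{\operatorname{Im}z_0>h\}$ avoids this curve and approaches the upper wall, which proves (10). The mirror statement holds near the upper wall.

The main formula is, for $0\le r\le\delta_k$,

$$z(q_k+r)-\beta_k=\varepsilon\sum_lc_l\log\Big(1+\frac r{d_{kl}}\Big)+O\Big(\varepsilon+\frac r{\delta_k}\Big).\tag{11}$$

Indeed, $|1-e^{-(q_k+\bar q_l+r)}|$ is comparable to $d_{kl}+r$. The mirror poles are at distance at least $\delta_k$ from $q_k$ and contribute $O(\varepsilon)$. The background contributes $O(r/\delta_k)$.

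**Lemma 2.** *For generic charges,*

$$\varepsilon\log(\delta_k/\operatorname{Re}q_k)\le C.\tag{12}$$

*For small $\varepsilon$, no $\operatorname{Re}q_k$ tends to zero in finite time, provided the background is a finger or all $\operatorname{Re}c_l>0$.*

*Proof.* On $d_{kk}\le r\le\delta_k$, consider $\sum_l\operatorname{Im}c_l\,\log^+(r/d_{kl})$ as a function of $\log r$. It is piecewise linear with at most $N$ pieces, and its slopes are numbers $\operatorname{Im}c_S\ne0$. It is $O(1/\varepsilon)$ by (11), because $z(\Pi)$ lies in the channel. Hence each piece has length $O(1/\varepsilon)$, which is (12).

For a finger, (12) bounds each weak logarithm in (5) by $C/\varepsilon+|\log\delta_k|$. The real part of (5) then gives, when $\delta_k<1$,

$$(\min(A,B)-C\varepsilon)\log(1/\delta_k)\le\tau+C.$$

For the flat front with all $\operatorname{Re}c_l>0$, it gives directly

$$\varepsilon\operatorname{Re}c_k\,\log(1/\operatorname{Re}q_k)\le\tau+C.$$

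In both cases $\operatorname{Re}q_k$ is bounded below while $\tau$ is bounded. ∎

In an allowed solution $\operatorname{Re}q_k\to0$, so (12) gives $\delta_k\to0$. This proves the last statement of Theorem 1. That argument does not need $\varepsilon$ to be small.

**5)** We now describe how the grooves merge. Take a sequence of maps as in part 4, with $\varepsilon\to0$, whose parameters $(A,B,c_k,\beta_k)$ converge to generic data $(A,B,c_k,b_k)$. The maps may be taken at arbitrary times. We suppress the index and pass to subsequences freely, so that each ratio of lengths considered has a limit in $[0,\infty]$.

A *cluster* $(S,r)$ is a nonempty index set together with a sequence of lengths $r$ such that, for $k\in S$,

$$r=o(\delta_k),\qquad d_{kl}=O(r)\ \ (l\in S),\qquad r=O(d_{kl})\ \ (l\notin S).$$

Its *position* is $Z=\lim z(q_k+r)$. This limit is finite by (11) and (12), and it is independent of $k\in S$ by (7).

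**Lemma 3.**

1. *Every cluster satisfies $\operatorname{Im}\sum_{k\in S}\bar c_k(Z-b_k)=0$.*
2. *If $\operatorname{Re}q_k$ is comparable to $r$ and $r=o(\delta_k)$, then $d_{kl}/r\to\infty$ for all $l\ne k$.*
3. *If (4) holds, every cluster has $\operatorname{Im}Z\in I$ and $\operatorname{Re}\big(\bar c_S\,n(\operatorname{Im}Z)\big)>0$.*

*Proof of 1.* In (11) the terms with $l\notin S$ are $O(\varepsilon)$. Multiply by $\bar c_k$ and sum over $k\in S$. The double sum

$$\sum_{k,l\in S}\bar c_kc_l\log(1+r/d_{kl})$$

is real, which gives the claim. Summation over a group of poles is also used in [5,8].

*Proof of 2.* Suppose $d_{kl}=O(r)$ for some $l\ne k$. Let $S$ consist of $l$ and all $j$ with $d_{lj}=o(r)$. Then $(S,r)$ is a cluster, and $k\notin S$ because $d_{kl}\ge\operatorname{Re}q_k$. By (7), its position is $\lim z(q_k)=b_k$. Statement 1 now contradicts the third condition in (3).

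*Proof of 3.* The point $w=q_k+r$ has $\operatorname{Re}w=o(\delta(w))$. By (2), $\operatorname{Im}z_0(w)$ is within $o(1)$ of $I$. By (10) and its mirror statement, $\operatorname{Im}Z\in I$. For the flat front this is automatic.

We prove the inequality by induction on $|S|$. Put $\rho=\max_{k,l\in S}d_{kl}$. Then $(S,\rho)$ is also a cluster; let $Z_1$ be its position. We first check the inequality at $Z_1$.

- If $S=\{k\}$, then $Z_1=b_k$, and the inequality is (4).
- If $|S|\ge2$, statement 2 gives $\operatorname{Re}q_k=o(\rho)$ for all $k\in S$. The relation $d_{kl}=o(\rho)$ then splits $S$ into at least two classes. Each class, with length $\rho$, is a cluster at $Z_1$. Adding their inequalities gives the inequality for $c_S$ at $Z_1$.

It remains to pass from $Z_1$ to $Z$. By (11),

$$Z=Z_1+\ell c_S,\qquad \ell=\lim\varepsilon\log(r/\rho)\ge0.$$

Suppose $\operatorname{Im}c_S>0$, so that $\arg c_S\in(0,\pi)$. The inequality at height $y$ says that $\psi(y)>\arg c_S-\pi/2$. It persists because $\operatorname{Im}Z\ge\operatorname{Im}Z_1$ and $\psi$ is nondecreasing. The case $\operatorname{Im}c_S<0$ is symmetric. ∎

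**6)** The last ingredient concerns the local shape of the interface near a possible cusp.

**Lemma 4.** *Let*

$$\zeta(W)=\kappa W+\sum_{j=1}^J\gamma_j\log(W-W_j)$$

*be univalent in $\operatorname{Re}W>0$. Here $\kappa\ge0$, $\operatorname{Re}\gamma_j>0$, $J\ge1$, and the $W_j$ are distinct and nonzero.*

1. *If $J=1$ and $\operatorname{Re}W_1<0$, then $\zeta'(0)\ne0$.*
2. *If all $W_j$ are imaginary and $\zeta'(0)=0$, then $J\ge2$ and all $\gamma_j$ have the same argument.*

*Proof.* In the first case $\zeta'(0)/\gamma_1=\kappa/\gamma_1-1/W_1$ has positive real part.

In the second case write $W_j=ip_j$ with $p_1<\dots<p_J$, and $\gamma_j=m_j(1+iv_j)$ with $m_j>0$. We claim that $v_1\ge\dots\ge v_J$.

For $j<k$, draw straight arcs from $W=1$ to $+\infty$, to $ip_k$ and to $ip_j$. They leave $W=1$ in this counterclockwise order. Their images are disjoint apart from the starting point. The first goes to infinity in a direction with positive real part, and the other two in the directions $-\gamma_k$ and $-\gamma_j$. Three such arcs have the same cyclic order at infinity as at their starting point. So $\arg\gamma_k\le\arg\gamma_j$, which proves the claim.

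The equation $\zeta'(0)=0$ reads

$$\sum_j\frac{m_j}{p_j}=0,\qquad \kappa-\sum_j\frac{m_jv_j}{p_j}=0.$$

By the first equation the $p_j$ take both signs, so $J\ge2$. Choose $v$ with $v\le v_j$ when $p_j<0$, and $v\ge v_j$ when $p_j>0$. Then

$$\kappa+\sum_j\frac{m_j(v-v_j)}{p_j}=0,$$

and every term is nonnegative. Hence all $v_j=v$. ∎

*Proof of Theorem 1: sufficiency.* Assume (4). Suppose there are solutions that are not allowed, with $\varepsilon\to0$ and with data converging to the given data. By Lemmas 1 and 2 we obtain a sequence as in part 5 with $z'(w_*)=0$ and $w_*\in[0,i\pi]$.

Put $r=\min_k|w_*-q_k|$. All weak poles, including the mirror ones, are at distance at least $r$ from $w_*$. Therefore $|z_0'(w_*)|\le C\varepsilon/r$, and we may assume

$$\kappa=\lim\, r|z_0'(w_*)|/\varepsilon<\infty.$$

For a finger, $|z_0'(w_*)|$ is comparable to $1/\delta(w_*)$, so $r=O(\varepsilon\delta(w_*))$. For the flat front, $r=O(\varepsilon)$.

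Consider the rescaled maps

$$\varepsilon^{-1}\big[z(w_*+rW)-z(w_*+r)\big].\tag{13}$$

Call a pole *visible* if its distance from $w_*$ is $O(r)$. At least one pole is visible. The rescaled visible poles converge to points $W_j$ with $|W_j|\ge1$. The derivatives of (13) converge away from these points, and in particular near $W=0$.

*Case 1: $r=o(\delta(w_*))$.* No mirror pole is visible. By Lemma 3(2), either there is just one visible pole and $\operatorname{Re}W_1<0$, or all $W_j$ are imaginary. In both cases the poles converging to $W_j$ form a cluster $(S_j,r)$. All these clusters have the position $Z=\lim z(w_*+r)$.

The derivative of (13) converges to

$$\kappa n_*+\sum_j\frac{c_{S_j}}{W-W_j},\qquad n_*=\lim\frac{z_0'(w_*)}{|z_0'(w_*)|}.$$

If $\kappa>0$, then $\delta(w_*)/r=O(1/\varepsilon)$. Formulas (8) and (9) then give $\operatorname{Im}Z=\lim\operatorname{Im}z_0(w_*)$, so $n_*=n(\operatorname{Im}Z)$. If $\kappa=0$, the value of $n_*$ does not matter.

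Divide the limit map by $n(\operatorname{Im}Z)$. By Lemma 3(3), the resulting charges $\gamma_j=c_{S_j}/n(\operatorname{Im}Z)$ have positive real parts. The limit is nonconstant, hence univalent, and its derivative vanishes at $0$. Lemma 4 now produces two disjoint sets with parallel charges, contrary to (3).

*Case 2: the front is flat and $\delta(w_*)=O(r)$.* By symmetry, assume $w_*=O(r)$.

If a visible pole had $\operatorname{Re}q_k$ comparable to $r$, then $z(q_k)-z(r)=O(\varepsilon)$, because $|z'|\le1+C\varepsilon/\operatorname{Re}w$. Since $z(r)$ is real, this would give $\operatorname{Im}b_k=0$, which is false.

Thus all $W_j$ are imaginary. Their charges are sums of numbers $c_k$ and $\bar c_k$, so they have positive real parts. By Lemma 4 there are at least two points $W_j$, and all their charges are parallel. One of these points lies off the rescaled wall. It and its mirror image carry charges $c_S$ and $\bar c_S$ for some $S$. Hence $\operatorname{Im}c_S=0$, contrary to (3).

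*Necessity.* Suppose $\operatorname{Im}b_k$ is interior to $I$ and $\operatorname{Re}\big(\bar c_kn(\operatorname{Im}b_k)\big)<0$. Define $\theta\in(0,\pi)$ by $\operatorname{Im}z_0(i\theta)=\operatorname{Im}b_k$. Fix $\sigma$ with

$$0<\sigma<-\operatorname{Re}\big(c_k/z_0'(i\theta)\big).$$

Suppose there are allowed solutions with $\varepsilon\to0$ and with data converging to the given data. Since $\operatorname{Re}q_k\to0$ in each of them, we can stop each at the time when $\operatorname{Re}q_k=\sigma\varepsilon$.

By (8) and (9), $\operatorname{Im}z_0(q_k)\to\operatorname{Im}b_k$, so $q_k\to i\theta$. By Lemma 3(2), all other poles are at distances much larger than $\varepsilon$. Therefore

$$z'(i\operatorname{Im}q_k+\varepsilon W)\longrightarrow z_0'(i\theta)+\frac{c_k}{W+\sigma}.$$

The limit vanishes at $W=-\sigma-c_k/z_0'(i\theta)$, which has positive real part. By Hurwitz's theorem $z'$ vanishes inside the fluid, a contradiction.

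Both arguments allowed the data to vary along the sequence. This gives the local uniformity of $\varepsilon_0$. ∎

**7)** We turn to statement (a). Take the flat background and normalize $2\sum\operatorname{Re}c_k=1$, so that $\varepsilon=\alpha$. No measure on initial conditions is specified in [7,8]. We choose $(c_k,q_k(0))$ with any probability density on this parameter set.

Let $F(\alpha)$ be the probability that the solution is not allowed. Conditioning on an admissible initial map changes none of the following statements.

**Theorem 2.** *For every $N$ and every such density,*

$$\lim_{\alpha\to0}F(\alpha)=\operatorname{Prob}\big(\min_k\operatorname{Re}c_k<0\big).$$

*If the density is positive exactly where all $\operatorname{Re}c_k>0$, then*

$$F(0+)=0\qquad\text{and}\qquad\inf_{1\le\alpha<2}F(\alpha)>0.$$

For these ensembles, $F$ is not symmetric about $\alpha=1$, has no minimum there, and does not approach 100% as $\alpha\to0$. Since $\operatorname{Re}c_1=1/2$ when $N=1$, this includes every positive density for a single pair of poles.

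*Proof.* The limit follows from Theorem 1 and dominated convergence. For the lower bound we approximate the single-mode solution of Shraiman and Bensimon [11], which develops a cusp.

Put $a_k=e^{-\bar q_k}$ and fix a small $\eta>0$. Consider the nonempty open set of data with

$$\operatorname{Re}c_k>0,\qquad |c_k|<1/\eta,\qquad |a_k(0)|<\eta,\qquad \tfrac15<2\sum\operatorname{Re}(c_ka_k(0))<\tfrac14 .$$

Let $1\le\alpha<2$. As long as all $|a_k|\le20\eta$, we have uniformly

$$z'=1+Ke^{-w}+O(\eta),\qquad K=2\alpha\sum\operatorname{Re}(c_ka_k),\qquad \beta_k=\tau+q_k+O(\eta).$$

Initially $1/5<K<1/2$, so $\operatorname{Re}z'>0$ and the map is admissible.

If the solution were allowed, $\tau$ would reach $\log10$. Up to that time $a_k=a_k(0)e^\tau(1+O(\eta))$, so the bound on $a_k$ persists. At that time $K>2-O(\eta)$. The real function $z'$ then changes sign on the wall $\operatorname{Im}w=\pi$, which is impossible.

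So no solution from this open set is allowed, and the set does not depend on $\alpha\in[1,2)$. ∎

**8)** Statement (b) concerns a permanent source of poles. We use the idealization of [7,8], in which the finger becomes steady between arrivals.

Let $c$ be a bounded, nonzero, isotropically distributed complex random variable, and put $M=\mathbb E|c|$. Starting from a finger $(A,B)$, one step is as follows.

1. Add a pole of charge $\varepsilon c$, with its mirror image, at $q(0)=z_0^{-1}(2+ih)$. Here $h$ is uniform on $(0,\pi)$ and independent of $c$. The line $x=2$ lies ahead of the finger, and any larger abscissa gives the same result.
2. If the solution is not allowed, discard the pole.
3. Otherwise replace the finger by the limiting one. Thus $2\varepsilon\operatorname{Re}c$ is added to $A$ if $q\to0$, and to $B$ if $q\to i\pi$.

The steps are independent. We stop the process if it comes within $2\varepsilon\sup|c|$ of the boundary of the triangle $A,B>0$, $A+B<2$. Let $\lambda_j$ and $\mu_j$ be the values of the width $\lambda$ and the asymmetry $\mu=(A-B)/2$ after $j$ steps.

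**Theorem 3.** *As $\varepsilon\to0$, the probability of discarding a pole tends to $\lambda/2$. Moreover, $(\lambda_{[s/\varepsilon]},\mu_{[s/\varepsilon]})$ converges in probability, uniformly on bounded intervals of $s$, to the solution of*

$$\frac{d\mu}{ds}=0,\qquad \frac{d\lambda}{ds}=-V(\lambda,\mu),\tag{14}$$

*where*

$$V(\lambda,\mu)=\frac{M\lambda^2}{\pi^2}\int_{-1}^1\frac{du}{\sqrt{\lambda^2(1-u^2)+\big(\mu+(1-\lambda)u\big)^2}}.$$

*For every initial finger, $\lambda(s)$ decreases strictly to zero, and*

$$\lambda(s)\sim\frac{\pi^2}{2M\,s\log s}\qquad(s\to\infty).$$

*Proof.* Almost every pair $(c,h)$ is generic. By Theorem 1, for small $\varepsilon$ the pole is discarded exactly when $h\in I$ and $\operatorname{Re}(\bar c\,n(h))<0$. This event has probability $\lambda/2$.

Next we find the wall at which an accepted pole ends. Near $0$ we have $\operatorname{Im}z_0\le\pi A/2+o(1)$, and near $i\pi$ we have $\operatorname{Im}z_0\ge\pi-\pi B/2-o(1)$.

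If $h$ lies below $I$, the barrier (10) keeps $\operatorname{Im}z_0(q)<\pi A/2$, so $q\to0$. Likewise $q\to i\pi$ if $h$ lies above $I$. These poles are all accepted, so their mean contribution vanishes.

If $h$ is interior to $I$, then (8) gives at all times

$$\operatorname{Im}z_0(q)=h+\varepsilon\operatorname{Im}c\;G(q,q)+O(\varepsilon),\qquad G\ge0.$$

Hence $q\to i\pi$ when $\operatorname{Im}c>0$, and $q\to0$ when $\operatorname{Im}c<0$.

For such $h$, the accepted directions are $\varphi=\arg c\in(\psi-\pi/2,\ \psi+\pi/2)$, where $\psi=\psi(h)$. The two walls receive equal mean contributions, because

$$\int_{\psi-\pi/2}^0\cos\varphi\,d\varphi=\int_0^{\psi+\pi/2}\cos\varphi\,d\varphi=\cos\psi .$$

Therefore both $\mathbb E\,\Delta A/\varepsilon$ and $\mathbb E\,\Delta B/\varepsilon$ tend to

$$\frac M{\pi^2}\int_I\cos\psi(h)\,dh.$$

By (2), $dh=\lambda\,d\theta$ and

$$\cos\psi=\frac{\lambda\sin\theta}{\sqrt{\lambda^2\sin^2\theta+(\mu+(1-\lambda)\cos\theta)^2}}.$$

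The substitution $u=\cos\theta$ shows that the common limit is $V$.

Theorem 1 is locally uniform in the data. So dominated convergence gives this limit along every convergent sequence of states, and hence uniformly on compact subsets of the triangle.

In the triangle, $V$ is smooth and $0<V\le M\lambda/\pi$. Along (14) both $A$ and $B$ increase, while $\lambda$ stays positive. So the solution of (14) stays in a compact subset on bounded intervals of $s$.

The increments of the process are $O(\varepsilon)$. Over $O(1/\varepsilon)$ steps, its martingale part therefore has variance $O(\varepsilon)$. Doob's and Gronwall's inequalities give the stated convergence.

Since $V>0$, the width decreases to zero. As $\lambda\to0$, the integral in $V$ is asymptotic to $2\log(1/\lambda)$, the main contribution coming from $u$ near $-\mu$. Thus

$$\frac{d}{ds}\frac1\lambda\sim\frac{2M}{\pi^2}\log\frac1\lambda,$$

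which gives the last formula. ∎

The symmetric finger of width 1/2 is in no way special. There $V=M/\pi^2$, and $\psi$ is uniformly distributed on $(-\pi/2,\pi/2)$. In the weak limit, an incoming pole narrows this finger with probability $7/16$, widens it with probability $5/16$, and is discarded with probability $1/4$. In [8] the first two probabilities were expected to be equal.

The reason for the bias is that the normal $n$ points forward along the whole finger. Rejection therefore preferentially removes poles with negative real charge, and these are the poles that would widen the finger.

**9)** Several problems remain open. The threshold $\varepsilon_0$ comes from a compactness argument and is not explicit. An exact criterion for complex charges of order one is still unknown, so Theorem 3 says nothing about remote poles with large charges. Finally, Theorem 1 shows that any fixed number of generic weak poles are accepted or rejected independently of one another. It would be interesting to extend this to $1/\varepsilon$ poles present at once, which would remove the waiting time between arrivals from the model of part 8.
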